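\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Phase transitions in higher dimension]{Phase transitions for the geodesic flow of a rank one manifold of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi^u$ be the geometric potential for the geodesic flow of a closed rank one manifold of nonpositive curvature. For surfaces, Burns, Buzzi, Fisher and Sawyer proved that the regular Liouville measure is the only ergodic equilibrium state of $\varphi^u$ that is not carried by flat geodesics. We show that in dimension three any further one is carried by totally geodesic surfaces whose normal planes have zero curvature. For real analytic metrics these surfaces are closed and finite in number, and we obtain the complete list of equilibrium states. We also show that every positive $q_*\neq1$ is a phase transition of the family $q\varphi^u$ for some rank one manifold. When $q_*<1$, uniqueness fails in our examples for all $q\in[q_*,1)$. This answers a question of the same authors in the negative.
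\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism selects invariant measures by maximizing entropy plus the integral of a potential. For the geodesic flow in negative curvature, the multiples $q\varphi^u$ of the geometric potential give a family of such \emph{equilibrium states}, one for each $q$. It contains the measure of maximal entropy at $q=0$ and the Liouville measure at $q=1$.

In nonpositive curvature the singular set competes with the hyperbolic part of the flow, and this can cause \emph{phase transitions}. On a surface the singular set has no entropy. A transition can then occur only at $q=1$, and the measures that coexist there were found by Burns, Buzzi, Fisher and Sawyer \cite{BBFS}. In higher dimension the singular set may have entropy and positive Lyapunov exponents of its own.

In this paper we extend the theorem of \cite{BBFS} to dimension three. The new step is a rigidity theorem: a singular equilibrium state with positive entropy must come from totally geodesic surfaces. We then show that such surfaces can carry all of the equilibrium states for an interval of values $q<1$, and can produce a phase transition away from $q=1$.

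\section{Precise statements and previous results}

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of nonpositive curvature, $\widetilde M$ is its universal cover, and $(f^t)$ is the geodesic flow on $T^1M$. A vector $v$ is \emph{singular} if there is a nonzero parallel Jacobi field orthogonal to the geodesic $\gamma_v$, and \emph{regular} otherwise. The singular set $\Sing$ is closed and invariant. We assume that $M$ has \emph{rank one}, which means that the regular set $\Reg$ is nonempty. The normalized restriction of the Liouville measure to $\Reg$ is denoted by $\mu_L$. It is ergodic \cite{Pesin,BB}.

Let $E^u$ be the unstable Green bundle. The geometric potential and the pressure are
$$
\varphi^u(v)=-\frac{d}{dt}\Big|_{t=0}\log\det\big(df^t|_{E^u_v}\big),
\qquad
P(q\varphi^u)=\sup_\mu\Big(h_\mu+q\int\varphi^u\,d\mu\Big),
$$
where $\mu$ ranges over invariant probability measures and $h_\mu$ is the entropy. A maximizing measure is an \emph{equilibrium state}. Such measures exist because entropy is upper semicontinuous \cite{Newhouse}. As in \cite{BBFS}, a \emph{phase transition} is a point where $q\mapsto P(q\varphi^u)$ is not differentiable.

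Burns, Climenhaga, Fisher and Thompson \cite[Theorem A]{BCFT} proved that $q\varphi^u$ has a unique equilibrium state whenever the supremum over measures on $\Sing$ is smaller than $P(q\varphi^u)$. They verified this \emph{pressure gap} for $q$ near $0$ in all dimensions, and for all $q<1$ on surfaces. The main theorem of \cite{BBFS} says that on a surface $\mu_L$ is the only ergodic equilibrium state for $\varphi^u$ not supported on $\Sing$. Burns and Chen \cite{BC} deduced that the equilibrium states converge to $\mu_L$ as $q\uparrow1$. Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW} have recently shown that on a surface $\mu_L$ is the whole Liouville measure.

In higher dimension, Lima and Poletti \cite{LP} showed that all ergodic measures on $\Reg$ are homoclinically related, and their argument gives at most one regular equilibrium state for each $q$. Chen, Kao and Park \cite{CKP} studied the pressure gap when $\Sing$ comes from flat tori of codimension one. These results do not describe the singular equilibrium states of positive entropy. They also leave open two questions from \cite{BBFS}. Question 2.3 there asks whether $q\varphi^u$ always has a unique equilibrium state for $0<q<1$, and likewise for $q<0$. Question 2.4 asks for conditions that produce a phase transition.

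Write $R_v=R(\cdot,v)v$ for the Jacobi operator on $v^\perp$. A geodesic $\gamma$ is \emph{flat} if $R_{\dot\gamma}$ vanishes identically. On a surface the flat geodesics are exactly the singular ones.

\begin{definition}
Let $\dim M=3$. A \emph{neutral surface} is a complete, totally geodesic, nonflat surface $\widetilde S\subset\widetilde M$ such that every plane containing a normal vector of $\widetilde S$ has zero curvature. We use the same name for the quotient $S$ of $\widetilde S$ by its stabilizer in $\pi_1(M)$, which is immersed in $M$.
\end{definition}

Every vector tangent to a neutral surface is singular in $M$. A closed neutral surface $S$ is itself a rank one surface, and we write $\mu_S$ for the image in $T^1M$ of its measure $\mu_L$.

\begin{theorem}\label{thm:class}
Let $M$ be a closed rank one manifold of dimension two or three.
\begin{enumerate}[(a)]
\item If $\mu$ is an ergodic equilibrium state for $\varphi^u$, then either $\mu=\mu_L$, or $\mu$ is supported on flat geodesics, or $\dim M=3$ and $\mu$-a.e.\ vector is tangent to a neutral surface.
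\item Suppose that $\dim M=3$ and the metric is real analytic. Then $M$ has finitely many neutral surfaces $S_1,\dots,S_m$, where $m\geq0$, and they are closed. Every ergodic measure on $\Sing$ with positive entropy is carried by one of the sets $T^1S_i$. The ergodic equilibrium states for $\varphi^u$ are exactly $\mu_L$, the measures $\mu_{S_1},\dots,\mu_{S_m}$, and the ergodic measures supported on flat geodesics.
\end{enumerate}
\end{theorem}

In dimension two, (a) is the theorem of \cite{BBFS}. In dimension three we obtain the following partial answers to their two questions.

\begin{corollary}\label{cor}
Let $M$ be a closed rank one manifold of dimension three.
\begin{enumerate}[(a)]
\item If $M$ has no neutral surface, then $q\varphi^u$ has a unique equilibrium state $\mu_q$ for all $q<1$ close to $1$, and $\mu_q\to\mu_L$ as $q\uparrow1$. If the metric is also real analytic, uniqueness holds for all $0\leq q<1$.
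\item If the metric is real analytic, there is a phase transition at $q=1$ if and only if $M$ has a flat geodesic or a neutral surface $S$ with $h_{\mu_S}\neq h_{\mu_L}$.
\end{enumerate}
\end{corollary}

In general, however, uniqueness for $0<q<1$ fails.

\begin{theorem}\label{thm:example}
Let $n\geq3$ and $q_*>\frac1{3(n-2)}$, with $q_*\neq1$. There is a closed rank one $C^\infty$ manifold of dimension $n$ with the following properties.
\begin{enumerate}[(a)]
\item There is a phase transition at $q_*$. The potential $q_*\varphi^u$ has exactly three ergodic equilibrium states, and all of them are supported on $\Sing$.
\item If $q_*<1$, then for every $q\in(q_*,1)$ the potential $q\varphi^u$ has exactly two ergodic equilibrium states, and both are supported on $\Sing$.
\end{enumerate}
\end{theorem}

Thus every $q\in(0,1)$ is a point of nonuniqueness for some manifold, and dimension three suffices when $q>1/3$. In particular, the interval of uniqueness around $0$ found in \cite{BCFT} cannot be chosen independently of the manifold. The singular set of the examples consists of the unit tangent bundles of three totally geodesic surfaces, which are neutral when $n=3$.

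The mechanism in Theorem \ref{thm:example} is a polynomial factor that makes a critical series converge. This idea is familiar from Hofbauer's examples \cite{Hofbauer} and from the cusps of Dal'bo, Otal and Peign\'e \cite{DOP}. The practice of changing a hyperbolic metric inside a wide tube goes back to Gromov and Thurston \cite{GT}; see also \cite{CLMT}. Polynomial warping functions are used on surfaces in \cite{LMM}. The local geometry in the proof of Theorem \ref{thm:class} is related to the work of Bettiol and Schmidt \cite{BS} on three-manifolds all of whose geodesics are singular. Nonatomic conditional measures are used to find tangent directions to analytic sets, for a different purpose, in \cite{LLZ}.

Our methods do not settle the following questions.

\begin{question}
Is the equilibrium state for $q\varphi^u$ always unique when $q<0$?
\end{question}

\begin{question}
For a $C^\infty$ metric, must the neutral surfaces in Theorem \ref{thm:class}(a) be closed? What replaces them in dimension four and higher?
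\end{question}

\section{Jacobi fields and Lyapunov exponents}

We refer to \cite{Eberlein,BCFT} for the background in this section. A tangent vector to $T^1M$ is written as the pair $(J(0),J'(0))$ of initial data of a Jacobi field. The Green bundles $E^u$ and $E^s$ are the graphs of symmetric operators $U(v)\geq0\geq U^s(v)$ on $v^\perp$. These depend continuously on $v$, and along each geodesic they solve
\begin{equation}\label{eq:riccati}
U'+U^2+R_{\dot\gamma}=0.
\end{equation}
We use the comparison theorem for this equation \cite{EH}: increasing the initial value, or decreasing the curvature term, increases the solution at later times.

The functions $-\varphi^u$ and $\tr U$ differ by the derivative of $\frac12\log\det(I+U^2)$ along the flow. Hence
$$
\chi(\mu):=-\int\varphi^u\,d\mu=\int\tr U\,d\mu,
$$
and for ergodic $\mu$ this is the sum of the positive Lyapunov exponents. By \eqref{eq:riccati}, $\chi(\mu)=0$ if and only if $\mu$ is supported on flat geodesics. Ruelle's inequality \cite{Ruelle} gives $h_\mu\leq\chi(\mu)$, and Pesin's formula \cite{Pesin} gives $h_{\mu_L}=\chi(\mu_L)>0$. So $P(\varphi^u)=0$, and the equilibrium states for $\varphi^u$ are the measures with $h_\mu=\chi(\mu)$.

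We need two results of Ledrappier and Young \cite{LY}, for an ergodic measure $\mu$ with $\chi(\mu)>0$. They are applied to a map $f^t$ that is ergodic for $\mu$, and to its inverse.
\begin{enumerate}
\item[(LY1)] If $h_\mu=\chi(\mu)$, the conditional measures of $\mu$ on Pesin unstable and stable manifolds are absolutely continuous, with strictly positive densities (Theorem A and Corollary 6.1.4 of Part I). In particular, almost every such manifold lies in $\supp\mu$.
\item[(LY2)] If $h_\mu>0$, these conditional measures have no atoms (the entropy formula of Part II).
\end{enumerate}

The next lemma is not new. The proof is that of \cite{BBFS}, and the statement also follows from the argument of \cite{LP}.

\begin{lemma}\label{lem:regular}
In any dimension, an ergodic equilibrium state $\mu$ for $\varphi^u$ with $\mu(\Reg)=1$ is equal to $\mu_L$.
\end{lemma}

\begin{proof}
Ergodic measures on $\Reg$ are hyperbolic \cite{BCFT}. By (LY1) and the absolute continuity of the stable lamination \cite{PS}, the set of points that are forward generic for $\mu$ has positive volume. The orbit of such a point enters the open invariant set $\Reg$, so the point lies in $\Reg$. Since $\mu_L$ is ergodic, some point is forward generic for both measures.
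\end{proof}

Now let $\dim M=3$. The curvature is described by the Einstein tensor $G=\mathrm{Ric}-\frac12\mathrm{scal}\cdot g$. For either local orientation,
$$
\langle R(\xi,v)v,\xi\rangle=-G(\xi\times v,\xi\times v),\qquad G\geq0,\qquad \dv G=0 .
$$
Call $v$ \emph{curved} if $R_v\neq0$. Along a singular geodesic there is a parallel orthonormal frame $\dot\gamma,e,\nu$ in which $\nu$ is a Jacobi field, and the Jacobi equation splits accordingly. If $v$ is singular and curved, then $R_v$ has kernel $\R\nu$ and image $\R e$. Moreover
$$
U(v)e=a^u(v)e,\qquad U^s(v)e=a^s(v)e,\qquad a^u(v)>0>a^s(v).
$$
The line $\R e$ and the numbers $a^u,a^s$ are continuous on the set of curved singular vectors.

\section{Proof of Theorem \ref{thm:class}}

Until the last two proofs of this section we assume $\dim M=3$. For a vector field $\xi$ on $M$, let
$$
V_\xi(v)=\big(0,R(\xi,v)v\big).
$$
This is a smooth vector field on $T^1M$. It is tangent to the fibres, and its restriction to $T^1_pM$ depends only on $\xi(p)$. We call a compact invariant set $Z\subset\Sing$ \emph{saturated} if the flow of every $V_\xi$ preserves it. We first produce saturated sets from measures, and then show that they force the existence of neutral surfaces.

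Both parts use the following case of Bony's invariance theorem \cite{Bony}. Let $F$ be a closed subset of a manifold and $V$ a smooth vector field. Suppose that at each $z\in F$ the vector $V(z)$ is a linear combination of velocities of $C^1$ curves in $F$ that pass through $z$ at an interior time. Then the local flow of $V$ preserves $F$.

\begin{lemma}\label{lem:saturated}
Let $\mu$ be an ergodic measure on $\Sing$ with $h_\mu>0$. If $h_\mu=\chi(\mu)$, or if the metric is real analytic, then $\supp\mu$ is contained in a saturated set.
\end{lemma}

\begin{proof}
The exponents of $\mu$ are $\pm\chi(\mu)$ and three zeros, so the Pesin unstable and stable manifolds are curves. A tangent vector to an unstable curve shrinks exponentially in backward time. It therefore lies in $E^u$, and at a curved singular vector it is a multiple of $(e,a^ue)$. For a stable curve we get $(e,a^se)$. Since $a^u\neq a^s$, the span of these two vectors contains $V_\xi$. At vectors that are not curved, $V_\xi$ vanishes.

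Suppose that $h_\mu=\chi(\mu)$, and let $Z=\supp\mu$. By (LY1), almost every unstable curve lies in $Z$. A point $v$ divides its global unstable curve into two halves. Let $l(v)\in(0,\infty]$ be the smaller of the lengths of their projections to $M$. Since $U\geq0$, we have $l(f^1v)\geq l(v)$, and invariance of $\mu$ forces equality almost everywhere. But the inequality is strict if $v$ is curved and $l(v)<\infty$. Curved vectors have positive measure, so ergodicity gives $l=\infty$ almost everywhere.

Let $z\in Z$ be curved, and approximate it by typical points. Near $z$, the unstable curves of these points are integral curves of the continuous field $\pm(e,a^ue)$ on $Z$, and they extend for a definite length on both sides. By the Arzel\`a--Ascoli theorem there is a $C^1$ curve in $Z$ through $z$ with velocity $(e,a^ue)$. In the same way there is one with velocity $(e,a^se)$. Bony's theorem shows that $Z$ is saturated.

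Now suppose that the metric is real analytic. Let $\mathcal I$ be the set of real analytic functions on $T^1M$ that vanish on $\supp\mu$, and let $Z$ be their common zero set. It is compact, and it is invariant because the flow is analytic. Using parallel transport along $\gamma_v$, define
\begin{equation}\label{eq:D}
D(v)=\det\int_0^1R_{\dot\gamma_v(t)}\,dt .
\end{equation}
The operators in the integral are semidefinite. So $D(v)=0$ if and only if there is a nonzero orthogonal parallel Jacobi field for $0\leq t\leq1$, and then by analyticity for all $t$. Thus $\Sing=\{D=0\}$. Hence $D\in\mathcal I$ and $Z\subset\Sing$.

By (LY2), almost every $v$ is an accumulation point of $\supp\mu$ within each of its two local invariant curves. If $\phi\in\mathcal I$, then $d\phi$ vanishes on the tangents to these curves. So $V_\xi\phi=0$ almost everywhere, and hence on $\supp\mu$. For analytic $\xi$ this gives $V_\xi\mathcal I\subset\mathcal I$. Along an orbit of $V_\xi$ starting in $Z$, every $\phi\in\mathcal I$ is then an analytic function with zero Taylor series, so the orbit stays in $Z$. Analytic vector fields span every tangent space of $M$, and therefore $Z$ is saturated.
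\end{proof}

\begin{proposition}\label{prop:neutral}
Every curved vector in a saturated set $Z$ is tangent to a neutral surface.
\end{proposition}

\begin{proof}
Write $Z_p=Z\cap T^1_pM$. Let $\Omega\subset M$ be the open set where the largest eigenvalue $c$ of $G$ is simple. Let $\ell$ be a corresponding unit eigenvector field, which is smooth and locally defined up to sign. Put $\lambda=\frac12\dv\ell$.

\emph{Step 1: the fibres of $Z$.}
Suppose that $Z_p\neq\emptyset$. Each singular vector lies in a plane of zero curvature, so $G_p$ does not have rank three. Suppose it has rank two, with kernel $\R\zeta$. Then $\zeta^\perp$ is the only plane of zero curvature, so $Z_p\subset\zeta^\perp$. For $v\in Z_p$ the image of $R_v$ is $\R\zeta$, and some $V_\xi$ moves $v$ out of $\zeta^\perp$. This is a contradiction.

So either $G_p=0$, or $p\in\Omega$ and $G_p=c\,\ell\otimes\ell$. In the second case
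$$
R(\xi,v)v=-c\,\langle\xi,v\times\ell\rangle\,v\times\ell ,
$$
and the curved vectors at $p$ are the vectors $v\neq\pm\ell$. The fields $V_\xi$ are tangent to the circles
$$
C_s=\{s\ell+\sqrt{1-s^2}\,w:\ w\perp\ell,\ |w|=1\},\qquad |s|<1,
$$
and span their tangent lines. Hence $Z_p$ contains every circle $C_s$ that it meets.

Let $v\in C_s\subset Z_p$. Along $\gamma_v$, for small times, the parallel field $e$ is a multiple of $\dot\gamma_v\times\ell$. Differentiating $\langle\ell,e\rangle=0$ gives
$$
s\langle\nabla_\ell\ell,w\times\ell\rangle+\sqrt{1-s^2}\,\langle\nabla_w\ell,w\times\ell\rangle=0
$$
for all unit vectors $w\perp\ell$. The first term is odd in $w$ and the second is even, so both vanish. In particular every $w\perp\ell$ is an eigenvector of $\nabla\ell$. We conclude that at $p$
\begin{equation}\label{eq:umbilic}
s\nabla_\ell\ell=0,\qquad \nabla_w\ell=\lambda w\ \ (w\perp\ell),\qquad
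\frac d{dt}\Big|_{t=0}\langle\dot\gamma_v,\ell\rangle=\lambda(1-s^2).
\end{equation}

\emph{Step 2: if $s\neq0$, then $\ell$ is parallel near $p$.}
Consider the relatively closed subset
$$
Z'=\big\{\big(p,\log(1-s^2)\big):\ p\in\Omega,\ 0<|s|<1,\ C_s\subset Z_p\big\}
$$
of $\Omega\times(-\infty,0)$, and let $O$ be its projection to $\Omega$. The one-form $\vartheta=\lambda\langle\ell,\cdot\rangle$ does not depend on the sign of $\ell$. By \eqref{eq:umbilic}, the geodesics $\gamma_v$ with $v\in C_s$ give curves in $Z'$ with velocities $(v,-2\vartheta(v))$. Since $0<|s|<1$, the circle $C_s$ spans $T_pM$. By Bony's theorem, $Z'$ is preserved by the local flow of $(\xi,-2\vartheta(\xi))$ for every vector field $\xi$. It follows that $O$ is open.

On $O$ we have $G=c\,\ell\otimes\ell$, $\nabla_\ell\ell=0$ and $\nabla_w\ell=\lambda w$ for $w\perp\ell$. Follow an integral curve of $\ell$ in $O$, and lift it to $Z'$ with second coordinate $y$. The curve is a geodesic with $R_\ell=0$. The Riccati equation for $\nabla\ell$ and the identity $\dv G=0$ give $\dot\lambda=-\lambda^2$ and $\dot c=-2\lambda c$, and we also have $\dot y=-2\lambda$. Choose the sign of $\ell$ so that the initial value $\lambda_0$ is nonnegative. Then
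$$
\lambda=\frac{\lambda_0}{1+\lambda_0t},\qquad c=\frac{c_0}{(1+\lambda_0t)^2},\qquad y=y_0-2\log(1+\lambda_0t).
$$
At any finite positive time the limits of $c$ and $y$ lie in $(0,\infty)$ and $(-\infty,0)$. Since $Z'$ is closed, the curve remains in $O$ for all $t\geq0$.

On the open set $O_+=\{p\in O:\lambda(p)\neq0\}$, orient $\ell$ so that $\lambda>0$. Its time one map sends $O_+$ injectively into itself, with Jacobian $(1+\lambda)^2>1$. As $M$ has finite volume, $O_+$ is empty. So $\ell$ is parallel on $O$, its integral curves are complete geodesics in $O$, and $y$ is constant along them.

\emph{Step 3: the set $O$ is empty.}
From now on we work in $\widetilde M$. Suppose that $p\in O$ and $v\in C_s\subset Z_p$, with $s\neq0$. Let $\sigma$ be the integral curve of $\ell$ through $p$, and let $v(x)$ be the parallel translate of $v$ to $\sigma(x)$. By Step 2, $v(x)$ or $-v(x)$ belongs to $Z$. So $v(x)$ is singular and curved. The kernel of $R_{v(x)}$ lies in the span of $v(x)$ and $\ell$, and hence $\ell$ extends to a parallel Jacobi field along $\gamma_{v(x)}$.

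Put $\Phi(t,x)=\gamma_{v(x)}(t)$. The Jacobi field $\partial_x\Phi$ has initial data $(\ell,0)$, so it is this parallel field. The plane spanned by $\partial_t\Phi$ and $\partial_x\Phi$ has zero curvature, and $G\geq0$ then implies $R(\partial_t\Phi,\partial_x\Phi)=0$. Thus $\nabla_t\nabla_x\partial_x\Phi=0$. Since $\sigma$ is a geodesic, $\nabla_x\partial_x\Phi=0$, and $\Phi$ maps straight lines to geodesics.

The image of $\Phi$ is therefore $\exp_p(\R v+\R\ell)$, and it is a union of geodesics at bounded distance from $\sigma$. As $v$ runs over $C_s$, these images cover $\widetilde M$. The union of all geodesics parallel to $\sigma$ splits off a factor $\R$ \cite{BGS}, so $\widetilde M$ does too. This contradicts the rank one hypothesis.

\emph{Step 4: the surface.}
We now know that every curved vector in $Z$ is orthogonal to $\ell$. Fix one, with footpoint $p$. The whole unit circle $\{v_\theta\}$ of $\ell^\perp$ lies in $Z$. Let $\widetilde S=\exp_p(\ell^\perp)$ and $\gamma=\gamma_{v_\theta}$. The fields $e$ and $\nu$ along $\gamma$ are the parallel translates of $\partial_\theta v_\theta$ and $\ell$. The Jacobi field $\partial_\theta\gamma$ has the form $je$, with $j>0$ for $t>0$, so $\nu$ is the unit normal of $\widetilde S$.

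Where $\dot\gamma$ is curved, $\ell$ is orthogonal to $\dot\gamma$ and to $e$, so $G$ is a multiple of $\nu\otimes\nu$. Where $\dot\gamma$ is not curved, $G$ is a multiple of $\dot\gamma\otimes\dot\gamma$. In both cases $\nu$ is an eigenvector of $G$, which means that $R(\dot\gamma,e)\nu=0$. Hence $\nabla_t\nabla_\theta\nu=0$. Since $\nabla_\theta\nu=0$ at $t=0$, the normal $\nu$ is parallel on $\widetilde S$. So $\widetilde S$ is complete and totally geodesic, and its curvature at $p$ is $-c<0$.

At each point of $\widetilde S\setminus\{p\}$, the plane spanned by $\nu$ and the direction to $p$ has zero curvature. Every $p'\in\widetilde S$ near $p$ carries a curved vector of $Z$, namely a radial one, and $\ell(p')=\pm\nu$. The same argument therefore applies at $p'$ and gives the same surface. From any point of $\widetilde S$ we see two such points $p'$ in independent directions. So the kernel of $G$ contains the tangent plane of $\widetilde S$, and $\widetilde S$ is neutral.
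\end{proof}

\begin{lemma}\label{lem:finite}
If the metric is real analytic, then $M$ has finitely many neutral surfaces, and they are closed.
\end{lemma}

\begin{proof}
We first find a proper analytic subset $A\subset M$ that contains all neutral surfaces. They lie in the set where $G$ has rank at most one. If this set is not $M$, take it to be $A$. Otherwise let $A$ be the set where $G$ and $\nabla_\xi G$ are linearly dependent for every $\xi$. In that case $G=c\,\ell\otimes\ell$ on $\Omega=\{G\neq0\}$, and $\dv G=0$ gives $\nabla_\ell\ell=0$. In $\Omega$ the field $\ell$ is normal to every neutral surface, and so is parallel along it. Hence these surfaces lie in $A$. If $A$ were all of $M$, then $\ell$ would be parallel on $\Omega$. The analytic function $D$ of \eqref{eq:D} would vanish on an open set, and hence everywhere, which contradicts rank one.

A proper analytic subset of $M$ has finite two-dimensional Hausdorff measure. At a point where a neutral surface has negative curvature, its tangent plane is the kernel of $G$, and this plane determines the surface. So the negatively curved parts of all the neutral surfaces inject disjointly into $A$. By analyticity these parts have full area, and the total area of the neutral surfaces is finite. Each of them has injectivity radius at least that of $M$. They are therefore compact and finite in number.
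\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mu$ be an ergodic equilibrium state for $\varphi^u$. If $\mu(\Reg)=1$, then $\mu=\mu_L$ by Lemma \ref{lem:regular}. If $\chi(\mu)=0$, then $\mu$ is supported on flat geodesics. In the remaining case $\mu$ is singular, $\dim M=3$ and $h_\mu=\chi(\mu)>0$. Almost every orbit contains a curved vector, so Lemma \ref{lem:saturated} and Proposition \ref{prop:neutral} give (a).

For an analytic metric, the same two results apply to every ergodic measure $\mu$ on $\Sing$ with positive entropy. By Lemma \ref{lem:finite} and ergodicity, $\mu$ is carried by some $T^1S_i$. A curved vector determines the neutral surface to which it is tangent, so the map $T^1S_i\to T^1M$ is injective on the regular set of $S_i$. Thus $\mu$ corresponds to a regular measure for $S_i$ with the same entropy and the same value of $\chi$. Applying Lemma \ref{lem:regular} and Pesin's formula to $S_i$, we see that $h_\mu=\chi(\mu)$ if and only if $\mu=\mu_{S_i}$. Finally, measures on flat geodesics satisfy $h_\mu=\chi(\mu)=0$. This proves (b).
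\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a) we begin as in \cite{BC}. If $q<1$ and $\mu_q$ is an equilibrium state for $q\varphi^u$, then
$$
(1-q)\chi(\mu_q)\geq P(q\varphi^u)\geq(1-q)\chi(\mu_L)>0 .
$$
By upper semicontinuity, any limit $\mu$ of such measures as $q\uparrow1$ is an equilibrium state for $\varphi^u$, and $\chi(\mu)\geq\chi(\mu_L)$. By Theorem \ref{thm:class}(a), $\mu$ is a convex combination of $\mu_L$ and a measure with $\chi=0$. Hence $\mu=\mu_L$. Since $\Sing$ is closed, no equilibrium state is supported on $\Sing$ when $q$ is close to $1$. This is the pressure gap, and \cite[Theorem A]{BCFT} gives uniqueness. If the metric is analytic, every measure $\mu$ on $\Sing$ has zero entropy by Theorem \ref{thm:class}(b). So $h_\mu-q\chi(\mu)\leq0<P(q\varphi^u)$ for $0\leq q<1$, and the gap holds again.

The one-sided derivatives of the pressure at $q=1$ are the extreme values of $-\chi$ on the equilibrium states for $\varphi^u$. Part (b) therefore follows from the list in Theorem \ref{thm:class}(b).
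\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Put $k=n-2$. For $x\in\R^k$ we write $r=|x|$, and $d\omega^2$ denotes the round metric on $S^{k-1}$. This term is absent when $k=1$.

\subsection{The manifolds}

The first lemma is a standard arithmetic construction; compare \cite{GT}.

\begin{lemma}\label{lem:tubes}
There is a closed hyperbolic surface $(N,g_0)$ with the following property. For every $L>0$, some closed hyperbolic $n$-manifold contains three disjoint tubes isometric to
$$
\big(\{r<L\}\times N_i,\ dr^2+\sinh^2r\,d\omega^2+\cosh^2r\,g_0\big),\qquad i=1,2,3,
$$
where each $N_i$ is a connected finite cover of $N$.
\end{lemma}

\begin{proof}
Realize $\mathbb H^n$ using the form $Q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. Let $\Gamma_j$ consist of the elements of $SO(Q,\mathbb Z[\sqrt2])$ that preserve $\mathbb H^n$ and are congruent to the identity modulo $3^j$. For $j\geq1$ this is a torsion-free cocompact lattice. Let $H=\mathbb H^n\cap\{x_3=\dots=x_n=0\}$. The subgroup $\Lambda_j\subset\Gamma_j$ fixing the basis vectors $e_3,\dots,e_n$ acts cocompactly on $H$. Put $N=H/\Lambda_1$.

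Suppose that $\alpha\in\Gamma_j$ and $d(\alpha H,H)\leq2L$. For $i\geq3$, the entry $\alpha_{ii}=\langle\alpha e_i,e_i\rangle$ has absolute value at most $\cosh2L$. Its Galois conjugate has absolute value at most $1$, because the conjugate form is positive definite. If $9^j>2(1+\cosh2L)$, the algebraic integer $(\alpha_{ii}-1)/3^j$ has norm of absolute value less than one, so $\alpha_{ii}=1$. Definiteness of the conjugate form now gives $\alpha e_i=e_i$. Hence $\alpha\in\Lambda_j$, and the tube of radius $L$ about $H/\Lambda_j$ embeds in $\mathbb H^n/\Gamma_j$ with the stated metric.

Choose three distinct $\Gamma_j$-translates of $H$. For large $j'$ they are inequivalent under the normal subgroup $\Gamma_{j'}$, by the previous paragraph with a larger $L$. They give the three tubes in $\mathbb H^n/\Gamma_{j'}$.
\end{proof}

We now describe a \emph{model} for changing the metric in a tube. Given $a>0$, take $r_1$ large and choose smooth convex functions $b$ and $F$ with
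$$
b=r,\quad F=a(1+r^4)\quad\text{for }r\leq1,\qquad
b=\sinh r,\quad F=\cosh r\quad\text{for }r\geq r_1 .
$$
This is possible because, for large $r_1$, the slope of each chord over $[1,r_1]$ lies strictly between the prescribed derivatives at its ends. Let $\eta(r)$ be a smooth function equal to $1$ for $r\leq r_1$ and to $0$ for $r\geq r_1+1$. For a metric $g'$ on $N$ that is $C^2$ close to $g_0$, the model metric is
$$
dr^2+b^2\,d\omega^2+F^2\big(g_0+\eta(r)(g'-g_0)\big).
$$
For $r\leq r_1$ its curvature operator is diagonal, with eigenvalues among
$$
-\frac{b''}b,\quad -\frac{F''}F,\quad \frac{1-b'^2}{b^2},\quad -\frac{b'F'}{bF},\quad \frac{K_{g'}-F'^2}{F^2}.
$$
These are all nonpositive. For $r_1\leq r\leq r_1+1$ the metric is a small perturbation of the hyperbolic one, and for larger $r$ it is hyperbolic. So if $g'$ is close enough to $g_0$, the curvature is nonpositive and the level sets of $r$ with $r>0$ are strictly convex. In the region $r\leq1$ the metric is
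\begin{equation}\label{eq:inner}
|dx|^2+\psi^2\bar g,\qquad \psi=1+|x|^4,\qquad \bar g=a^2g'.
\end{equation}

Fix three models, and fix $r_2$ so that all three are hyperbolic for $r\geq r_2$. For $L\geq2r_2+2$, lift the models to the three tubes of Lemma \ref{lem:tubes}, and call the resulting manifold $M$. The sets $\{r<r_2\}$ are its \emph{cores}.

The function $r$ is convex along geodesics in a tube. A complete geodesic that stays in a core therefore has constant $r$, and strict convexity of the level sets forces $r=0$. Every other geodesic meets the hyperbolic region and is regular. The surfaces $N_i=\{r=0\}$ are totally geodesic, and their normal vectors extend to parallel Jacobi fields because the Hessian of $\psi$ vanishes at $0$. Thus $M$ has rank one and
$$
\Sing=T^1N_1\cup T^1N_2\cup T^1N_3 .
$$
Let $u>0$ denote the function $U$ of the negatively curved surface $(N,\bar g)$, and let $p_i(q)$ be the pressure of $-qu$ for the $i$th model. On $T^1N_i$ we have $\tr U=u$, and pressure is unchanged by finite covers. So $p_i(q)$ is the pressure of $q\varphi^u$ on $T^1N_i$.

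Below, $C$ denotes positive constants that do not depend on $L$.

\subsection{Geodesics that pass close to the singular set}

\begin{lemma}\label{lem:jacobian}
Let $\gamma\colon[-\sigma,\sigma]\to\{r\leq1\}$ be a geodesic segment with $r=1$ at both ends and $2\sigma\geq3$. Let $\bar\gamma\colon[0,T]\to(N,\bar g)$ be its projection, parametrized by arclength. Then $T\leq2\sigma\leq T+2$. If $U(\dot\gamma(-\sigma))\geq\epsilon_0I$ with $\epsilon_0>0$, then
$$
\exp\int_{-\sigma}^\sigma\tr U(\dot\gamma)\,dt\ \geq\ C^{-1}\,T^{3k}\exp\int_0^Tu(\dot{\bar\gamma})\,ds,
$$
where $C$ depends only on $\epsilon_0$ and the model.
\end{lemma}

\begin{proof}
Write $\gamma(t)=(x(t),\bar\gamma(s(t)))$. For the metric \eqref{eq:inner}, $\bar\gamma$ is a geodesic, $\beta=\psi^2\dot s$ is constant, and
$$
|\dot x|^2+\beta^2\psi^{-2}=1,\qquad \ddot x=\kappa x,\qquad \kappa=4\beta^2\psi^{-3}r^2 .
$$
Since $\dot s\leq1$, we have $T\leq2\sigma$. The lift of $\gamma$ to $\widetilde M$ is minimizing. Comparing it with the path that goes radially to $r=0$, follows $\bar\gamma$ and goes radially out, we get $2\sigma\leq T+2$. If $\beta<1/2$, then $(r^2)''\geq2|\dot x|^2\geq3/2$, which forces $2\sigma<3$. Hence $\beta\geq1/2$, and
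$$
r^2/8\leq\kappa\leq4r^2 .
$$

\emph{A scalar estimate.}
The function $r^2$ is strictly convex in $t$. It is symmetric about its minimum, because the equation for $x$ is reversible and invariant under the orthogonal group. So $r$ and $\kappa$ are even, and $x(0)\perp\dot x(0)$. Let $y_1$ and $y_2$ solve $\ddot y=\kappa y$ with initial data $(1,0)$ and $(0,1)$ at $t=0$. For $t\geq0$,
$$
x=y_1x(0)+y_2\dot x(0),\qquad y_1\geq1,\qquad y_2=y_1\int_0^ty_1^{-2}\geq t .
$$
On $(0,\sigma]$ we have $\dot r\geq0$ and $\ddot r\geq\kappa r\geq r^3/8$. Integrating twice gives
$$
\sigma-t\leq\int_{r(t)}^\infty\frac{4\,d\rho}{\sqrt{\rho^4-r(t)^4}}=\frac C{r(t)} .
$$
On $[0,\sigma/2]$ we therefore have $r\leq C/\sigma$, so $\kappa\leq C/\sigma^2$ and $y_1\leq C$. It follows that
$$
|x(0)|\leq\frac C\sigma,\qquad
|\dot x(0)|\leq\frac{r(\sigma/2)}{y_2(\sigma/2)}\leq\frac C{\sigma^2},\qquad
C^{-1}\sigma\leq\frac{y_2(\sigma)}{y_1(\sigma)}\leq\sigma .
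$$
Thus $1=|x(\sigma)|\leq Cy_1(\sigma)/\sigma$, and $y_1(\sigma)y_2(\sigma)\geq C^{-1}\sigma^3$. The solution with data $(0,1)$ at $-\sigma$ takes the value $2y_1(\sigma)y_2(\sigma)$ at $\sigma$. So the solution $y$ with data $(1,\epsilon_0)$ at $-\sigma$ satisfies
\begin{equation}\label{eq:cubic}
y(\sigma)\geq C^{-1}\sigma^3 .
\end{equation}

\emph{The Jacobian.}
By comparison, we may replace $U$ by the solution of \eqref{eq:riccati} that equals $\epsilon_0I$ at $-\sigma$. The geodesic $\gamma$ lies in the totally geodesic hypersurface $\{r\leq1\}\times\bar\gamma$. So $\dot\gamma^\perp$ splits into a $k$-dimensional part tangent to this hypersurface and a normal line. Both are parallel and invariant under $R_{\dot\gamma}$, and our solution is block diagonal.

Let $E$ be the unit vector in the direction of $\bar\gamma$, so that $\dot\gamma=\dot x+(\beta/\psi)E$. Let $Y=\xi+\tau E$ be a unit vector orthogonal to $\dot\gamma$, with $\xi\in\R^k$ and $\tau\in\R$. Put $\zeta=(\beta/\psi)\xi-\tau\dot x$. Then $Y\wedge\dot\gamma=\xi\wedge\dot x+\zeta\wedge E$. The relation $\langle\xi,\dot x\rangle=-\tau\beta/\psi$ gives $|\zeta|\geq\beta/\psi$. Since $\operatorname{Hess}\psi\geq4r^2I$ on $\R^k$,
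$$
-\langle R_{\dot\gamma}Y,Y\rangle=\psi^{-1}\operatorname{Hess}\psi(\zeta,\zeta)\geq\kappa .
$$
By comparison and \eqref{eq:cubic}, the tangent block contributes a factor at least $y(\sigma)^k\geq C^{-1}T^{3k}$.

The Jacobi fields in the normal line come from varying $\bar\gamma$ in $N$. They have length $\psi\,j(s(t))$, where $j$ solves the Jacobi equation along $\bar\gamma$. At $t=-\sigma$ we have $\dot\psi\leq0$ and $0<\dot s\leq1$, so our initial condition gives $j'(0)/j(0)\geq\epsilon_0$. Comparison with the unstable Jacobi field along $\bar\gamma$ yields
$$
\frac{j(T)}{j(0)}\geq\min\Big(1,\frac{\epsilon_0}{\max u}\Big)\exp\int_0^Tu(\dot{\bar\gamma})\,ds .
$$
As $\psi$ has the same value at both ends of $\gamma$, this ratio is the contribution of the normal block.
\end{proof}

\subsection{Regular measures have smaller pressure}

\begin{proposition}\label{prop:nogap}
Fix the three models, and let $q>\frac1{3k}$. Suppose that $p\geq p_i(q)$ for $i=1,2,3$ and that $p>(1-q)(n-1)$. If $L$ is large enough, then every ergodic measure $\mu$ with $\mu(\Reg)=1$ satisfies
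$$
h_\mu-q\chi(\mu)<p .
$$
\end{proposition}

\begin{proof}
As a smooth manifold $\widetilde M$ is $\mathbb H^n$. The two metrics agree outside the lifted cores and are bi-Lipschitz equivalent with a constant independent of $L$. Fix a maximal $1$-separated set for the hyperbolic metric. To each point of $\widetilde M$ assign a point of this set within hyperbolic distance $1$, called its \emph{label}.

A \emph{passage} is a maximal segment of a geodesic inside a lifted core, when this segment has finite length. An \emph{excursion} is the segment between two consecutive passages. It is a hyperbolic segment of length at least $2(L-r_2)\geq L$. We give a segment of a geodesic $\gamma$ the weight
$$
\exp\Big(-\int\big(q\tr U(\dot\gamma)+p\big)\,dt\Big).
$$
Let $w_{\rm in}(z,z')$ be the supremum of the weights of passages whose initial and final points have labels $z$ and $z'$, or zero if there are none. Define $w_{\rm out}(z,z')$ in the same way for excursions.

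\emph{Excursions.}
Since $U\geq0$, comparison gives $U\geq(\tanh t)I$ after time $t$ in curvature $-1$. An excursion of length $l$ therefore has weight at most $Ce^{-(q(n-1)+p)l}$. There are at most $Ce^{(n-1)l}$ labels within hyperbolic distance $l+3$ of $z$. With $\delta=p-(1-q)(n-1)>0$, we obtain
\begin{equation}\label{eq:out}
\sum_{z'}w_{\rm out}(z,z')\leq Ce^{-\delta L}.
\end{equation}

\emph{Passages.}
We claim that
\begin{equation}\label{eq:in}
\sum_{z'}w_{\rm in}(z,z')\leq C .
\end{equation}
All passages with initial label $z$ lie in the same lifted core, say of the $i$th model. By convexity of $r$, a passage meets $\{r\leq1\}$ in a single segment, or not at all. No complete geodesic stays in the compact shell $\{1\leq r\leq r_2\}$ of the model, so the rest of the passage has length at most $C$. If the inner segment is absent or shorter than $3$, both the weight and the number of possible $z'$ are bounded.

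Consider the remaining passages. Each is preceded by at least unit time in curvature $-1$, so it begins with $U\geq(\tanh1)I$. Since $U'\geq-U^2$, we still have $U\geq\epsilon_0I$ at the start of the inner segment, with $\epsilon_0$ independent of $L$. Lemma \ref{lem:jacobian} shows that if $m\leq T<m+1$ for an integer $m\geq1$, the weight is at most
\begin{equation}\label{eq:weight}
C\,m^{-3kq}\,e^{-pm}\exp\Big(-q\int_0^mu(\dot{\bar\gamma})\,ds\Big).
\end{equation}

Fix $m$. For each possible $z'$, choose one such passage whose weight is at least half of the supremum for this $m$ and $z'$. Viewed in the lifted surface $\{r=0\}$, the points $\bar\gamma(0)$ and $\bar\gamma(m)$ are within bounded distance of $z$ and $z'$. Fix a small $\epsilon>0$. The Bowen balls $B_m(\dot{\bar\gamma}(0),\epsilon)$ in $T^1N$ of the chosen passages have bounded overlap. Indeed, a vector of $T^1N$ has boundedly many lifts based near $z$, and each lift is compatible with boundedly many $z'$.

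The geodesic flow of $(N,\bar g)$ is Anosov and $u$ is H\"older continuous. The equilibrium state of $-qu$ therefore has the Gibbs property \cite{BR}, so it gives each of these balls measure at least
$$
C^{-1}e^{-mp_i(q)}\exp\Big(-q\int_0^mu(\dot{\bar\gamma})\,ds\Big).
$$
Summing \eqref{eq:weight} over $z'$, we get at most $Cm^{-3kq}e^{(p_i(q)-p)m}\leq Cm^{-3kq}$. This is summable in $m$ because $3kq>1$, and \eqref{eq:in} follows.

\emph{Entropy.}
Take $L$ so large that the product $\theta$ of the bounds in \eqref{eq:out} and \eqref{eq:in} is less than $1$. Let $\mu$ be ergodic with $\mu(\Reg)=1$, and write $\chi=\chi(\mu)$. If typical geodesics never enter a core, then $\chi=n-1$, and Ruelle's inequality gives $h_\mu-q\chi\leq(1-q)(n-1)<p$.

Otherwise typical geodesics enter the cores. They also meet the hyperbolic region, so by ergodicity they do both infinitely often. Let $0<t_0<t_1<\cdots$ be the entry times. By the ergodic theorem, $j/t_j$ tends to a constant $\omega\in(0,\infty)$. Choose a set $A$ of positive measure on which $t_0$ is bounded, and on which this convergence and that of the Birkhoff averages of $\tr U$ are uniform. Lift $A$ to vectors based in a bounded fundamental domain.

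For large $t$ put $j=\lfloor\omega t\rfloor$, so that $t_j=t+o(t)$ uniformly on $A$. The \emph{itinerary} of $v\in A$ is the sequence of labels $(z_0,z_0',\dots,z_{j-1},z_{j-1}',z_j)$ of its entry and exit points up to time $t_j$. There are boundedly many choices of $z_0$. By \eqref{eq:out} and \eqref{eq:in}, the sum over all itineraries of
$$
\prod_{i=0}^{j-1}w_{\rm in}(z_i,z_i')\,w_{\rm out}(z_i',z_{i+1})
$$
is at most $C\theta^j$. Each of these products is at least the weight of $\gamma_v|_{[t_0,t_j]}$ for a vector $v$ with that itinerary, and this weight is $e^{-(q\chi+p)t+o(t)}$. So there are at most $\theta^je^{(q\chi+p)t+o(t)}$ itineraries.

An itinerary determines $\gamma_v(t+1)$ to within distance $o(t)$, and $\gamma_v(0)$ lies in a bounded set. The distance between two geodesics is convex. Hence, for any fixed $\epsilon>0$, the vectors with a given itinerary can be covered by $e^{o(t)}$ Bowen balls $B_t(\cdot,\epsilon)$. By the Brin--Katok theorem \cite{BK}, $h_\mu$ is at most the limit, as $\epsilon\to0$, of the exponential growth rate of the number of such balls needed to cover $A$. Therefore
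$$
h_\mu\leq q\chi+p+\omega\log\theta<q\chi+p . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For the third model, take $a=1/n$ if $q_*<1$ and $a=1$ if $q_*>1$. Take $g'$ close to $g_0$ and of nonconstant curvature. By Katok's theorem \cite{Katok}, the Liouville measure of $(N,\bar g)$ does not have maximal entropy. So $u$ is not cohomologous to a constant, and $p_3$ is smooth and strictly convex. Also $p_3(1)=0$. Define $h$ by
$$
p_3(q_*)=(1-q_*)h .
$$
By the mean value theorem, $h$ lies between $\min u$ and $\max u$, both of which tend to $1/a$ as $g'\to g_0$. We may therefore assume that $h>n-1$ if $q_*<1$, and that $0<h<n-1$ if $q_*>1$. In either case
$$
p:=(1-q_*)h>(1-q_*)(n-1).
$$
Let $\mu_3$ be the unique equilibrium state of $-q_*u$ on $T^1N_3$. Strict convexity gives $\chi(\mu_3)=-p_3'(q_*)\neq h$.

For the first two models, take $g'=g_0$ and $a=1/h$. Then $N_1$ and $N_2$ have curvature $-h^2$, and $p_1(q)=p_2(q)=(1-q)h$. For every $q$, their unique equilibrium states are their Liouville measures $\mu_1$ and $\mu_2$, which satisfy $h_{\mu_i}=\chi(\mu_i)=h$.

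Choose $L$ as in Proposition \ref{prop:nogap}, with $q=q_*$. Then $P(q_*\varphi^u)=p$, and the ergodic equilibrium states for $q_*\varphi^u$ are exactly $\mu_1,\mu_2,\mu_3$. The graph of the pressure has supporting lines at $q_*$ with the two different slopes $-h$ and $-\chi(\mu_3)$. This proves (a).

Finally, suppose that $q_*<1$, and write $q=\tau q_*+(1-\tau)$ with $0<\tau<1$. For every ergodic $\mu$,
$$
h_\mu-q\chi(\mu)=\tau\big(h_\mu-q_*\chi(\mu)\big)+(1-\tau)\big(h_\mu-\chi(\mu)\big)\leq\tau p=(1-q)h .
$$
Equality holds if and only if $\mu$ is an equilibrium state for $q_*\varphi^u$ and $h_\mu=\chi(\mu)$. These two conditions force $\chi(\mu)=h$. They therefore hold for $\mu_1$ and $\mu_2$, and for no other ergodic measure. This proves (b).
\end{proof}

\end{document}
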